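\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\AI}{AI}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Hc}{\mathcal H}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Multiplicities of cohomological cusp forms on $\SL_n$}
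\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The global multiplicity of a cuspidal $L$-packet of $\SL_n$ counts, up to twist, the cuspidal representations of $\GL_n$ that give rise to the packet at almost all places. Lapid conjectured that it is bounded in terms of $n$. We prove this for all cohomological packets over totally real and CM fields. If $n$ is prime, we show that these packets satisfy multiplicity one and strong multiplicity one, although both properties fail for general packets. For regular algebraic representations, agreement on a set of places of density greater than $1-1/n^2$ already suffices, and this constant is optimal. If $n=p^k$, we show that the largest multiplicity of a packet coming from a polarisable regular algebraic representation is exactly $p^{k(k-1)/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field, let $n\geq 2$, and let $\pi$ and $\pi'$ be cuspidal automorphic representations of $\GL_n(\A_F)$. We call $\pi$ and $\pi'$ \emph{twists} if $\pi'\simeq\pi\otimes\chi$ for a Hecke character $\chi$. We call them \emph{twists at a place $v$} if $\pi'_v\simeq \pi_v\otimes\chi_v$ for a character $\chi_v$ of $F_v^\times$, and \emph{locally twists} if this holds outside a finite set of places.

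The gap between these notions governs the multiplicities of cusp forms on $\SL_n$. The irreducible constituents of the restriction of $\pi$ to $\SL_n(\A_F)$ form an $L$-packet, and every cuspidal automorphic representation $\sigma$ of $\SL_n(\A_F)$ lies in the packet of some $\pi$. The multiplicity $m(\sigma)$ of $\sigma$ in the space of cusp forms is then the number of twist classes of representations $\pi'$ that are twists of $\pi$ at every place (see \cite{LL79} and \cite[\S2.1]{Lap99}). The \emph{global multiplicity} $\Mc(\pi)$ of the packet is the number of twist classes of representations that are locally twists of $\pi$. Thus
$$
m(\sigma)\leq \Mc(\pi)\,.
$$
The equality $\Mc(\pi)=1$ says both that the cuspidal members of the packet have multiplicity one and that no other cuspidal packet agrees with it almost everywhere.

Ramakrishnan \cite{Ram00} proved that $\Mc(\pi)=1$ for $n=2$. Blasius \cite{Bla94} had shown that multiplicity one fails for every $n\geq 3$, and that for $n$ an odd prime two cuspidal packets over $\Q$ can differ at a single prime. Lapid \cite[Conj.~1]{Lap99} conjectured that $\Mc(\pi)$ is bounded by a constant depending only on $n$. He treated certain automorphically induced representations, among them one with $n=4$ and $28$ twist classes. The conjecture has recently been proved for $n=3$ by Takanashi \cite{Tak26}, who obtains $\Mc(\pi)\leq 2$ from triality. The proofs for $n=2$ and $n=3$ rest on cases of functoriality that are not available for $n\geq 4$.

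We consider the packets that occur in the cohomology of congruence subgroups. For each embedding $\tau\colon F\to\CC$, the infinitesimal character of $\pi$ determines a multiset $\Lambda_\tau(\pi)$ of $n$ complex numbers. Recall that $\pi$ is \emph{regular algebraic} if each $\Lambda_\tau(\pi)$ consists of distinct elements of $\frac{n-1}2+\Z$. We call $\pi$ \emph{of cohomological type} if, for each $\tau$, any two entries of $\Lambda_\tau(\pi)$ differ by a nonzero integer. This weaker condition depends only on the packet. By Wigner's lemma, it holds whenever a member of the packet has cohomology with coefficients in an algebraic representation. Our main result is the following.

\begin{thm}\label{thm: main}
Suppose that $F$ is totally real or CM and that $\pi$ is of cohomological type. Then $\Mc(\pi)\leq n^{n-1}$. Moreover, $\Mc(\pi)=1$ in each of the following cases:
\begin{enumerate}[i)]
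\item $n$ is prime;
\item $F=\Q$ and $\pi_p$ has a nonzero Iwahori-fixed vector for every prime $p$.
\end{enumerate}
\end{thm}

No self-duality is assumed. Case ii) gives multiplicity one for the representations occurring in the cuspidal cohomology of $\SL_n(\Z)$, for every $n$. We do not prove Lapid's conjecture for packets that are not of cohomological type, or over other number fields. The bound $n^{n-1}$ is not optimal. For prime powers we find the optimal bound under a self-duality hypothesis.

\begin{thm}\label{thm: primepower}
Suppose that $F$ is totally real or CM and that $n=p^k$ with $p$ prime. If $\pi$ is regular algebraic and polarisable, then $\Mc(\pi)\leq p^{k(k-1)/2}$. Over every CM field there is such a $\pi$ whose packet contains a representation $\sigma$ with $m(\sigma)=p^{k(k-1)/2}$.
\end{thm}

For prime $n$, a positive proportion of the places can be discarded.

\begin{thm}\label{thm: density}
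Suppose that $F$ is totally real or CM, that $n=p$ is prime, and that $\pi$ and $\pi'$ are regular algebraic. If they are twists at a set of places of upper density greater than $1-1/p^2$, then they are twists. For every $p$ and every CM field, the conclusion can fail for a set of density equal to $1-1/p^2$.
\end{thm}

The proofs use the Galois representation attached to a regular algebraic $\pi$. On the Galois side the question concerns homomorphisms to $\PGL_n$ that are conjugate element by element, in the sense of Larsen \cite{Lar94}. This is the point of view of \cite{Bla94} and \cite{Lap99}, and of \cite{An18} over function fields. For a representation that stays irreducible on all open subgroups, the passage from local to global twists goes back to Rajan \cite{Raj98}. Kret and Shin \cite{KS23} used this kind of irreducibility to prove multiplicity one theorems for $\mathrm{GSp}_{2n}$. Our Galois representations may be induced, and they are not known to be irreducible. We use instead that their Hodge--Tate weights are distinct, which was recently proved in general by A'Campo, Hevesi, Thorne and Whitmore \cite{AHTW26}. This turns the problem into one about a permutation group of degree at most $n$.

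In \S\ref{section: preliminaries} we reduce to regular algebraic representations and recall the properties of their Galois representations. In \S\ref{section: cocycles} we attach a finite abelian group to a permutation action, bound its order, and show that it controls the local twists of an $\ell$-adic representation with distinct weights. The upper bounds in the three theorems are deduced in \S\ref{section: proof}, and \S\ref{section: examples} contains the examples that attain them.

\subsection*{Notation and terminology.} CM fields are totally imaginary. For $F$ totally real or CM, we write $F^+$ for its maximal totally real subfield, and a superscript $c$ denotes the action of complex conjugation. Cuspidal representations and Hecke characters need not be unitary. A regular algebraic $\pi$ is \emph{polarisable} if $\pi^c\simeq \pi^\vee\otimes(\chi\circ N_{F/F^+})$ for an algebraic Hecke character $\chi$ of $F^+$ with $\chi_v(-1)$ independent of $v\mid\infty$. We write $\pi_L$ for base change and $\AI_{L/F}$ for automorphic induction. We put $E=\overline\Q_\ell$ for a prime $\ell$. An \emph{$\ell$-adic representation} is a continuous semisimple representation of the absolute Galois group $G_F$ over $E$, unramified outside a finite set of places. Cohomology of profinite groups is taken with discrete coefficients.

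\section{Preliminaries}\label{section: preliminaries}

\subsection{Representations of cohomological type}

The definition of $\Mc(\pi)$ imposes no condition on $\pi'$ at infinity, so we begin with the following lemma.

\begin{lem}\label{lemma: infinity}
If $\pi$ and $\pi'$ are locally twists and $\pi$ is of cohomological type, then so is $\pi'$.
\end{lem}

\begin{proof}
For a large finite set of places $S$ we have $L^S(s,\pi\times\pi^\vee)=L^S(s,\pi'\times\pi'^\vee)$. By the functional equation, the product over $v\in S$ of the local factors $\gamma_v(s)$ of $\pi\times\pi^\vee$ equals the corresponding product for $\pi'$. Put
$$
P(s)=\prod_\tau\ \prod_{a,b\in\Lambda_\tau(\pi)}(s+a-b)\,,
$$
and define $P'$ likewise for $\pi'$. Up to constants and exponential functions, an archimedean $\gamma$-factor is a product of terms
$$
\frac{\Gamma(1-s-y)}{\Gamma(s+x)}\qquad\text{and}\qquad \frac{\Gamma((1-s-t+e)/2)}{\Gamma((s+t+e)/2)}\quad (e\in\{0,1\})\,,
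$$
in which the numbers $x,y,t$ run through the infinitesimal character. Hence $\prod_{v\mid\infty}\gamma_v(s)/\gamma_v(s+2)$ is a nonzero constant times $P(s)P(s+1)$. For $v$ finite, $\gamma_v(s)$ is a rational function of $N(v)^{-s}$, so $\gamma_v(s)/\gamma_v(s+2)$ tends exponentially fast to a nonzero limit as $s\to+\infty$.

Let $R=P/P'$. It follows that the rational function $R(s)R(s+1)$ tends exponentially fast to its limit $1$, so it is identically $1$. Then $R$ is periodic, and therefore $P=P'$. Finally, $\pi$ is of cohomological type exactly when the roots of $P$ are integers and $0$ is a root of multiplicity $n[F:\Q]$.
\end{proof}

We will use the criterion of Weil and Chevalley: a character of the identity component of $(F\otimes\R)^\times$ extends to a Hecke character if and only if it is trivial on a subgroup of finite index of the totally positive units. The next lemma is known (see \cite[\S3.1]{Pat19}).

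\begin{lem}\label{lemma: algebraic}
If $F$ is CM or $F=\Q$, then every $\pi$ of cohomological type has a regular algebraic twist.
\end{lem}

\begin{proof}
For $F=\Q$, twist by a complex power of the norm. Let $F$ be CM and assume, as we may, that $\pi$ is unitary. At a place $v\mid\infty$, the parameter of $\pi_v$ is a sum of characters $z^{a_j}\bar z^{b_j}$, where all the $a_j$ and $b_j$ lie in a single class modulo $\Z$. By unitarity, $\{a_j\}=\{-\overline{b_j}\}$. So this class contains $(n-1+m_v)/2+it_v$ for some $m_v\in\Z$ and $t_v\in\R$.

Put $\chi_v(z)=(z/|z|)^{m_v}(z\bar z)^{it_v}$. On $\R_{>0}$, the character $\chi_v^n$ agrees with the central character of $\pi_v$. The totally positive units of $F^+$ have finite index in $\mathcal O_F^\times$, so $\prod_{v\mid\infty}\chi_v$ is trivial on a subgroup of finite index of $\mathcal O_F^\times$. It therefore extends to a Hecke character $\chi$, and $\pi\otimes\chi^{-1}$ is regular algebraic.
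\end{proof}

\subsection{Galois representations}

\begin{defi}
An $\ell$-adic representation $\varrho$ of degree $n$ is \emph{regular} if a maximal torus of the Zariski closure of $\varrho(G_F)$ has $n$ distinct weights.
\end{defi}

The following statement collects the results that we need from the literature.

\begin{thm}\label{thm: Galois}
Let $F$ be totally real or CM and let $\pi$ be regular algebraic. For every $\ell$ and every isomorphism $\iota\colon E\to\CC$ there is an $\ell$-adic representation $\varrho_\pi$ of degree $n$ with the following properties.
\begin{enumerate}[i)]
\item For every finite $v\nmid\ell$, the semisimplification of $\varrho_\pi$ on the Weil group of $F_v$ corresponds under $\iota$ to that of the Langlands parameter of $\pi_v\otimes|\det|^{(1-n)/2}$.
\item $\varrho_\pi$ is de Rham at the places above $\ell$, with distinct Hodge--Tate weights at each embedding $F\to E$. In particular, $\varrho_\pi$ is regular.
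\item The kernel of the map from $G_F$ to the group of components of the Zariski closure of $\varrho_\pi(G_F)$ does not depend on $(\ell,\iota)$.
\item If $\pi$ is polarisable, then $\varrho_\pi$ is irreducible for some $(\ell,\iota)$.
\end{enumerate}
\end{thm}

Part i) is due to \cite{HLTT16}, \cite{Sch15} and \cite{Var24}. The first assertion of ii) is the main theorem of \cite{AHTW26} for CM fields, and follows for totally real fields by quadratic base change. It implies regularity because, by Sen's theorem \cite{Sen73}, a Hodge--Tate cocharacter takes values in the Zariski closure of the image. Part iii) is a theorem of Serre on compatible systems (see \cite[Lem.~5.3.1]{BLGGT14}), and iv) is \cite[Thm.~1.7]{PT15}.

\begin{rem}\label{rem: twists}
Let $\pi$ and $\pi'$ be regular algebraic, and suppose that $\varrho_{\pi'}\simeq\mu\otimes\varrho_\pi$ for a continuous character $\mu$. Then $\pi$ and $\pi'$ are twists. Indeed, $\mu$ occurs in $\varrho_{\pi'}\otimes\varrho_\pi^\vee$, so it is de Rham and comes from an algebraic Hecke character. We conclude by strong multiplicity one for $\GL_n$ \cite{JS81}.
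\end{rem}

\subsection{Totally real fields}

Lemma \ref{lemma: algebraic} fails over general totally real fields, as Hilbert modular forms with weights of mixed parity show. We pass to a CM field instead.

\begin{lem}\label{lemma: basechange}
Let $F$ be totally real, and let $\pi$ and $\pi'$ be of cohomological type and not twists. There is a finite set $S$ of places of $F$ with the following property: for every quadratic CM extension $K/F$ ramified at a finite place outside $S$, the representations $\pi_K$ and $\pi'_K$ are cuspidal and are not twists.
\end{lem}

\begin{proof}
We include in $S$ the places where $\pi$ or $\pi'$ ramifies. Then neither is isomorphic to its twist by the character of $K/F$, so $\pi_K$ and $\pi'_K$ are cuspidal \cite[Ch.~3]{AC89}. We may assume that for some quadratic CM extension $K_0/F$ the base changes are cuspidal and $\pi'_{K_0}\simeq\pi_{K_0}\otimes\mu_0$, since otherwise there is nothing to prove. A base change from $F$ satisfies $\Lambda_\tau=\Lambda_{\bar\tau}$, so the archimedean components of $\mu_0$ have the form $(z\bar z)^{a_v}$. By the criterion of Weil and Chevalley, $F$ has a Hecke character whose archimedean components are $x^{a_v}$ on $\R_{>0}$. After twisting $\pi'$, we may thus assume that $\Lambda_\tau(\pi)=\Lambda_\tau(\pi')$ for all $\tau$.

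By Lemma \ref{lemma: algebraic}, there is a Hecke character $\chi_0$ such that $\pi_{K_0}\otimes\chi_0$ and $\pi'_{K_0}\otimes\chi_0$ are regular algebraic. Let $\varrho_0$ and $\varrho_0'$ be their Galois representations. Enlarge $S$ so that $K_0/F$, $\varrho_0$ and $\varrho'_0$ are unramified outside $S$.

Now let $K/F$ be ramified at a finite place $v\notin S$, and suppose that $\pi'_K\simeq\pi_K\otimes\mu$. Then $\mu$ is trivial at infinity, so it has finite order and we may regard it as a character of $G_K$. Choose $\chi$ such that $\pi_K\otimes\chi$ and $\pi'_K\otimes\chi$ are regular algebraic, with Galois representations $\varrho$ and $\varrho'\simeq\mu\otimes\varrho$. The quotient of the base changes of $\chi$ and $\chi_0$ to $KK_0$ is algebraic. If $\xi$ is the associated $\ell$-adic character, then the Chebotarev density theorem gives
$$
\varrho\simeq\xi\otimes\varrho_0\qquad\text{and}\qquad\varrho'\simeq\xi\otimes\varrho_0'\qquad\text{on } G_{KK_0}\,.
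$$
Let $I$ be the closed normal subgroup of $G_F$ generated by the inertia groups at $v$. It lies in $G_{K_0}$ and in the kernels of $\varrho_0$ and $\varrho_0'$. So on $I\cap G_K$ both $\varrho$ and $\varrho'$ are given by the scalar $\xi$, and $\mu$ is trivial there. Since $K/F$ is ramified at $v$, we have $G_K/(I\cap G_K)=G_F/I$. Hence $\mu$ extends to a character $\tilde\mu$ of $G_F$. Then $\pi'$ and $\pi\otimes\tilde\mu$ have the same base change to $K$, so they are twists by \cite[Ch.~3, Thm.~3.1]{AC89}. This is a contradiction.
\end{proof}

\section{Cocycles and fixed points}\label{section: cocycles}

\subsection{A group attached to a permutation action}

Let a finite or profinite group $\Delta$ act continuously on a finite nonempty set $X$. Write $X^g$ for the set of fixed points of $g\in\Delta$ and $\Delta_x$ for the stabiliser of $x$. Consider the $\Delta$-modules
$$
D_X=(E^\times)^X\,,\qquad M_X=D_X/E^\times\,,
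$$
where $E^\times$ is embedded as the constant functions. It makes sense to say that an element of $M_X$ is constant on a subset of $X$.

\begin{defi}
We denote by $\Hc(\Delta,X)$ the subgroup of $H^1(\Delta,M_X)$ consisting of the classes of cocycles $c$ such that
\begin{equation}\label{equation: fix}
c(g)\text{ is constant on }X^g\text{ for every }g\in\Delta\,.
\end{equation}
\end{defi}

Coboundaries satisfy \eqref{equation: fix}, and restriction to a subgroup preserves this condition. A cocycle satisfying it is trivial on the kernel of the action. So $\Hc(\Delta,X)$ depends only on the image of $\Delta$ in the symmetric group of $X$, and to estimate it we may assume that $\Delta$ is finite.

\begin{lem}\label{lemma: basic}
\begin{enumerate}[i)]
\item If $\Delta$ fixes a point of $X$, then $\Hc(\Delta,X)=0$.
\item If $\Delta$ acts freely, then $\Hc(\Delta,X)=H^1(\Delta,M_X)\simeq H^2(\Delta,E^\times)$. This group is trivial if $\Delta$ is cyclic.
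\end{enumerate}
\end{lem}

\begin{proof}
Let $x_0$ be a fixed point and let $c$ satisfy \eqref{equation: fix}. The normalisation $c(g)_{x_0}=1$ lifts $c$ to a cocycle with values in $D_X$, and $c(g)_x=1$ whenever $g\in\Delta_x$. By Shapiro's lemma, the lift is a coboundary. This proves i). In ii), condition \eqref{equation: fix} is automatic and $D_X$ is an induced module. The last assertion holds because $E^\times$ is divisible.
\end{proof}

\begin{prop}\label{prop: general}
Let $d$ be the greatest common divisor of the sizes of the orbits of $\Delta$ on $X$. Then $\Hc(\Delta,X)$ is killed by $d$ and has order at most $d^{|X|-1}$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma: basic}, a class in $\Hc(\Delta,X)$ restricts trivially to every $\Delta_x$. By corestriction it is killed by every $[\Delta:\Delta_x]$, hence by $d$.

Let $p$ be a prime and let $p^a$ be the largest power of $p$ dividing $d$. Choose $x$ such that $p^a$ is also the largest power of $p$ dividing $[\Delta:\Delta_x]$. There is a chain $P_0\subset P_1\subset\dots\subset P_a$ from a Sylow $p$-subgroup of $\Delta_x$ to a Sylow $p$-subgroup of $\Delta$, in which each group is normal of index $p$ in the next. The $p$-part of $\Hc(\Delta,X)$ injects into $H^1(P_a,M_X)$ and has trivial image in $H^1(P_0,M_X)$.

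The kernel of restriction from $P_{i+1}$ to $P_i$ is $H^1(P_{i+1}/P_i,M_X^{P_i})$. This group is killed by $p$, and it is a quotient of the kernel of the norm map on $M_X^{P_i}$. That kernel is a closed subgroup of the torus $M_X$ of dimension $|X|-1$. It is therefore the product of a divisible group and a finite group with at most $|X|-1$ generators. So each of the $a$ restriction maps has a kernel of order at most $p^{|X|-1}$. Taking the product over $p$ gives the bound.
\end{proof}

\subsection{Transitive actions of prime power degree}

For a free action, the next proposition is Green's bound \cite{Gre56} for the Schur multiplier of a $p$-group.

\begin{prop}\label{prop: primepower}
If $\Delta$ is transitive on $X$ and $|X|=p^k$, then $|\Hc(\Delta,X)|\leq p^{k(k-1)/2}$.
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. The group $\Hc(\Delta,X)$ is killed by $p^k$, and a Sylow $p$-subgroup is still transitive. So we may assume that $\Delta$ is a finite $p$-group. Let $H$ be the stabiliser of a point $x_0$, let $Q\supseteq H$ be a normal subgroup of index $p$, and choose $g\in\Delta\setminus Q$. The orbits of $Q$ are the sets $X_i=g^iQx_0$ for $0\leq i<p$. Restricting cocycles to $Q$, and functions to $X_0$, gives a homomorphism
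$$
\Hc(\Delta,X)\longrightarrow\Hc(Q,X_0)\,.
$$
It suffices to show that its kernel $\mathcal K$ has order at most $[Q:H]=p^{k-1}$.

Let $Y=\{X_0,\dots,X_{p-1}\}$, and regard $M_Y$ as the submodule of $M_X$ of functions that are constant on each $X_i$. Let $Z$ be the group of cocycles $\Delta\to M_Y$ that satisfy \eqref{equation: fix} on $X$. Let $Z_0\subseteq Z$ consist of those that are coboundaries in $M_X$.

We claim that $\mathcal K\subseteq Z/Z_0$. A cocycle $c\colon\Delta\to M_X$ defines a projective action of $\Delta$ on $E^X$, in which $h$ acts by its permutation matrix followed by the diagonal matrix $c(h)$. Rescaling the basis changes $c$ by a coboundary. If the class of $c$ lies in $\mathcal K$, then $Q$ fixes the line spanned by a vector with support exactly $X_0$. The $p$ translates of this line have supports $X_0,\dots,X_{p-1}$ and are permuted by $\Delta$. Rescale the basis so that they are spanned by the characteristic functions of the $X_i$. Then $c$ takes values in $M_Y$, which proves the claim.

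Put $H'=gHg^{-1}$ and $m=[H:H\cap H']$. Let $A$ be the group of characters of $Q$ that are trivial on $H\cap H'$, and let $B\subseteq A$ be the group of those trivial on $H$. Restriction to $H$ shows that
\begin{equation}\label{equation: index}
[A:B]\leq m\,.
\end{equation}
For $c\in Z$ and $h\in Q$, let $\psi_c(h)$ be the value of $c(h)$ on $X_1$ divided by its value on $X_0$. Since $Q$ acts trivially on $M_Y$, the function $\psi_c$ is a character of $Q$. It lies in $A$ by \eqref{equation: fix}, because $H\cap H'$ fixes $x_0\in X_0$ and $gx_0\in X_1$.

The kernel of the homomorphism $c\mapsto\psi_c$ is contained in $Z_0$. Indeed, we have $c(ghg^{-1})={}^gc(h)$ for $h\in Q$. So if $\psi_c=1$, then $c(h)$ has the same value on any two consecutive sets $X_i$, and $c$ is trivial on $Q$. It then comes from $H^1(\Delta/Q,M_Y)$, which vanishes by Lemma \ref{lemma: basic}.

For $\varphi\in B$, define $b\in D_X$ by $b(g^iqx_0)=\varphi(q)$ for $0\leq i<p$ and $q\in Q$. If $h\in\Delta$ and $h^{-1}g^i=g^jq_0$ with $q_0\in Q$ and $0\leq j<p$, then $b/{}^hb$ has the constant value $\varphi(q_0)^{-1}$ on $X_i$. So the coboundary $c(h)=b/{}^hb$ lies in $Z_0$. It satisfies $\psi_c=\varphi^g/\varphi$, where $\varphi^g(h)=\varphi(g^{-1}hg)$. Hence the image of $Z_0$ in $A$ has order at least $|B|/|B_0|$, where $B_0=\{\varphi\in B:\varphi^g=\varphi\}$.

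A character in $B_0$ is trivial on both $H$ and $H'$, and these generate a subgroup of $Q$ of order at least $m|H|$. Thus $|B_0|\leq[Q:H]/m$. Together with \eqref{equation: index}, this gives
$$
|\mathcal K|\leq|Z/Z_0|\leq[A:B]\cdot|B_0|\leq[Q:H]\,,
$$
as required.
\end{proof}

\subsection{Local twists of $\ell$-adic representations}\label{section: ladic}

Let $\varrho$ and $\varrho'$ be $\ell$-adic representations of degree $n$. Let $G\subseteq\GL_n\times\GL_n$ be the Zariski closure of the image of $(\varrho,\varrho')$. Its identity component $G^0$ is reductive, and we regard $\varrho$ and $\varrho'$ as representations of $G$.

We call $g\in G$ \emph{good} if, for some $z\in E^\times$, the matrices $\varrho'(g)$ and $z\varrho(g)$ have the same characteristic polynomial. This is a closed condition, invariant under conjugation, since it says that the two matrices have the same image in the variety of semisimple conjugacy classes of $\PGL_n$. A component of $G$ is called \emph{good} if all its points are good, and \emph{bad} otherwise. Let $\delta(\varrho,\varrho')$ be the proportion of bad components. By the algebraic form of the Chebotarev density theorem (\cite{Ser81}, \cite[Thm.~3]{Raj98}), this is also the density of the places whose Frobenius elements are not good. In particular, it does not change when $\varrho'$ is twisted by a character.

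Every continuous character $G_F\to E^\times$ is the $n$-th power of another one, up to a character of finite order. After twisting $\varrho'$, we may therefore assume that
\begin{equation}\label{equation: det}
\det\varrho'/\det\varrho\ \text{ has finite order.}
\end{equation}
The scalars $z$ attached to good elements then lie in a finite group of roots of unity. The next lemma is a quantitative variant of results of Rajan \cite{Raj98}. Weights are compared through their lengths in a similar way by Khare and Larsen \cite{KL20}.

\begin{lem}\label{lemma: potential}
If \eqref{equation: det} holds and $\delta(\varrho,\varrho')<1/n$, then $\varrho$ and $\varrho'$ are isomorphic on $G^0$.
\end{lem}

\begin{proof}
Suppose not. Let $T$ be a maximal torus of $G^0$ and let $N$ be its normaliser in $G$. The multisets of weights of $T$ in $\varrho$ and $\varrho'$ are different. After removing their common part, we are left with two disjoint $N$-stable multisets $\Omega$ and $\Omega'$, each with at most $n$ elements. Fix an $N$-invariant Euclidean norm on $X^*(T)\otimes\R$, and let $\omega\in\Omega\cup\Omega'$ have maximal length. By symmetry we may assume that $\omega\in\Omega$.

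The stabiliser of $\omega$ has index at most $n$ in $N$, and $N$ meets every component of $G$. So the stabiliser meets a proportion at least $1/n$ of the components, and it contains an element $g$ of a good component. Let $U$ be the identity component of the centraliser of $g$ in $T$. Some power of $g$ lies in the divisible group $U$. After multiplying $g$ by an element of $U$, we may thus assume that $g$ has finite order.

For $u\in U$, the element $ug$ is good. Raising it to a sufficiently divisible power $e$, independent of $u$, we find that $\varrho(u^e)$ and $\varrho'(u^e)$ have the same eigenvalues. Hence $\varrho$ and $\varrho'$ have the same weights on $U$, and some $\omega'\in\Omega'$ has the same restriction to $U$ as $\omega$. Since $g$ fixes $\omega$, this means that $\omega$ is the orthogonal projection of $\omega'$ onto the $g$-invariant subspace. But $\omega'$ is not longer than $\omega$, so $\omega'=\omega$. This contradicts the disjointness of $\Omega$ and $\Omega'$.
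\end{proof}

From now on suppose that $\varrho$ is regular. Its space $V$ then has a unique decomposition
$$
V=\bigoplus_{x\in X}V_x
$$
into irreducible representations of $G^0$, and these are pairwise nonisomorphic. The finite $G_F$-set $X=X_\varrho$ depends only on $\varrho$. The linear span of $\varrho(G^0)$ is $\prod_x\End(V_x)$, and its centraliser in $\GL(V)$ is $D_X$. If $\varrho'=\varrho$ on $G^0$, then
\begin{equation}\label{equation: cocycle}
c(g)=\varrho'(g)\varrho(g)^{-1}
\end{equation}
centralises $\varrho(G^0)$, and $c$ is a cocycle of $G/G^0$ with values in $D_X$.

Part i) of the next lemma adapts the comparison of traces on an unrepeated summand in \cite[Thm.~3.1]{Fit24}. The averaging in part ii) is modelled on the argument of Serre used in \cite{Raj98}.

\begin{lem}\label{lemma: fixed}
Suppose that $\varrho$ is regular and that $\varrho'=\varrho$ on $G^0$.
\begin{enumerate}[i)]
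\item If the component of $g$ is good, then $c(g)$ is constant on $X^g$.
\item If $\delta(\varrho,\varrho')<1/n^2$, then $c(g)$ is constant on $X^g$ for every $g\in G$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that \eqref{equation: det} holds. If $G^0g$ is good, then $G^0$ is covered by finitely many closed subsets of the form
$$
\{h\in G^0:\ \Tr\bigl(\varrho(h)(c(g)-z)\varrho(g)\bigr)=0\}\,.
$$
As $G^0$ is irreducible, one of them is all of $G^0$. By linearity, for this $z$ we may replace $\varrho(h)$ by any element of $\End(V_x)$, extended by zero on the other summands. For $x\in X^g$ we obtain $(c(g)_x-z)\varrho(g)|_{V_x}=0$. So $c(g)_x=z$, which proves i).

Put $\Delta=G/G^0$. For $x,y\in X$, the function $g\mapsto c(g)_x/c(g)_y$ is a character $\theta_{x,y}$ of $\Delta_x\cap\Delta_y$. Identify $E$ with $\CC$ and define
$$
f(g)=\sum_{x,y\in X^g}\bigl(1-\theta_{x,y}(g)\bigr)\,.
$$
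If $x_0\in X^g$, then $f(g)=|X^g|^2-\bigl|\sum_{x\in X^g}\theta_{x,x_0}(g)\bigr|^2$, because the values of the characters are roots of unity. Thus $0\leq f\leq n^2$, and by i) the function $f$ vanishes on the good components. Its mean over $\Delta$ is therefore at most $n^2\delta(\varrho,\varrho')<1$. On the other hand, interchanging the summations shows that this mean is
$$
\sum_{(x,y):\ \theta_{x,y}\neq1}\frac{|\Delta_x\cap\Delta_y|}{|\Delta|}\,.
$$
The characters attached to pairs in the same orbit are conjugate, so this is the number of orbits of $\Delta$ on $X\times X$ on which $\theta_{x,y}$ is nontrivial. Being an integer less than $1$, it is zero.
\end{proof}

\begin{prop}\label{prop: count}
Let $\varrho$ be regular. Up to isomorphism and twist by a character, there are at most $|\Hc(G_F,X_\varrho)|$ $\ell$-adic representations $\varrho'$ of degree $n$ with $\delta(\varrho,\varrho')<1/n^2$.
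\end{prop}

\begin{proof}
By Lemma \ref{lemma: potential}, each class has a representative $\varrho'$ that coincides with $\varrho$ on an open subgroup of $G_F$. By Lemma \ref{lemma: fixed}, the cocycle \eqref{equation: cocycle} defines an element of $\Hc(G_F,X_\varrho)$. Suppose that two such representatives define the same element. After conjugating one of them by an element of $D_X$, they have the same projectivisation. They then differ by a continuous character.
\end{proof}

\section{Proof of the upper bounds}\label{section: proof}

In this section we prove Theorem \ref{thm: main} and the first assertions of Theorems \ref{thm: primepower} and \ref{thm: density}.

\subsection{Regular algebraic representations}

Let $F$ be totally real or CM and let $\pi$ be regular algebraic. Let $\Mc^*(\pi)$ be the number of twist classes of regular algebraic representations $\pi'$ that are twists of $\pi$ at a set of places of upper density greater than $1-1/n^2$. Fix $(\ell,\iota)$ and put $X=X_{\varrho_\pi}$. By Theorem \ref{thm: Galois}, the representation $\varrho_\pi$ is regular and each such $\pi'$ satisfies $\delta(\varrho_\pi,\varrho_{\pi'})<1/n^2$. Proposition \ref{prop: count} and Remark \ref{rem: twists} give
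\begin{equation}\label{equation: key}
\Mc^*(\pi)\leq|\Hc(G_F,X)|\,.
\end{equation}
Let $d$ be the greatest common divisor of the sizes of the orbits on $X$. We have $|X|\leq n$, and $d$ divides $n$ because $\dim V_x$ is constant on each orbit. We now apply \eqref{equation: key} in four situations.

\begin{enumerate}[a)]
\item In general, Proposition \ref{prop: general} gives $\Mc^*(\pi)\leq n^{n-1}$.

\item Suppose that $n=p$ is prime. If $d=1$, then $\Hc(G_F,X)=0$ by Proposition \ref{prop: general}. If $d=p$, then $X$ is a single orbit of size $p$, and $\Hc(G_F,X)=0$ by Proposition \ref{prop: primepower}. So $\Mc^*(\pi)=1$, which is the first assertion of Theorem \ref{thm: density}.

\item Suppose that $n=p^k$ and that $\pi$ is polarisable. Choose $(\ell,\iota)$ such that $\varrho_\pi$ is irreducible. Then $X$ is a single orbit, of size $p^j$ with $j\leq k$. Proposition \ref{prop: primepower} gives $\Mc^*(\pi)\leq p^{k(k-1)/2}$.

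\item Suppose that $F=\Q$ and that every $\pi_p$ has a nonzero Iwahori-fixed vector. By Theorem \ref{thm: Galois}~i), the inertia group at $p\neq\ell$ acts through unipotent matrices, and these lie in the identity component of the Zariski closure of the image. Applying this to two primes $\ell$ and using Theorem \ref{thm: Galois}~iii), we see that the group of components is the Galois group of an extension of $\Q$ unramified at every prime. It is therefore trivial. Hence $d=1$ and $\Mc^*(\pi)=1$.
\end{enumerate}

\subsection{The general case}\label{section: general}

Let $\pi$ be of cohomological type. Suppose first that $F$ is CM or $F=\Q$. By Lemma \ref{lemma: algebraic} we may assume that $\pi$ is regular algebraic. For $F=\Q$ the twist involved is a power of the norm, so it preserves hypothesis ii) of Theorem \ref{thm: main}. By Lemmas \ref{lemma: infinity} and \ref{lemma: algebraic}, every class counted by $\Mc(\pi)$ contains a regular algebraic representation. Hence $\Mc(\pi)\leq\Mc^*(\pi)$, and the bounds in Theorems \ref{thm: main} and \ref{thm: primepower} follow from a)--d).

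Now let $F$ be totally real, and let $\pi=\pi_1,\pi_2,\dots,\pi_r$ represent distinct classes counted by $\Mc(\pi)$. By Lemmas \ref{lemma: infinity} and \ref{lemma: basechange}, there is a quadratic CM extension $K/F$ such that the representations $\pi_{i,K}$ are cuspidal and no two of them are twists. They are locally twists of $\pi_K$, so $r\leq\Mc(\pi_K)$. The representation $\pi_K$ is of cohomological type, and it is regular algebraic and polarisable if $\pi$ is. The bounds for $\Mc(\pi)$ therefore follow from the CM case. \qed

\begin{rem}
Polarisability is used only to ensure that some $\varrho_\pi$ is irreducible, which is conjectured to hold always. For $n=4$ the hypothesis can be dropped. The only intransitive action with $d>1$ has two orbits of size $2$, and we check that $\Hc(\Delta,X)=0$ for it. If $\Delta$ is generated by $(12)(34)$, this is Lemma \ref{lemma: basic}. Otherwise $\Delta$ is generated by $(12)$ and $(34)$. By \eqref{equation: fix}, in the projective action attached to a cocycle these are represented by matrices $J_1\oplus 1$ and $1\oplus J_2$ with $J_i$ antidiagonal. Their squares are scalar, so $J_i^2=1$, and rescaling the basis turns both into permutation matrices. Together with \S\ref{section: multiplicity}, this shows that the largest multiplicity of a packet of cohomological type for $\SL_4$ over a CM field is exactly $2$.
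\end{rem}

\section{Examples attaining the bounds}\label{section: examples}

Let $F$ be a CM field, let $L/F$ be a finite extension, and put $X=G_F/G_L$. By Shapiro's lemma and Tate's theorem that $H^2(G_F,E^\times)=0$ (see \cite[\S6]{Ser77}), we have an exact sequence
\begin{equation}\label{equation: Tate}
\Hom(G_F,E^\times)\longrightarrow\Hom(G_L,E^\times)\longrightarrow H^1(G_F,M_X)\longrightarrow0\,.
\end{equation}
The characters here have finite order, and we identify them with Hecke characters by means of $\iota$.

\subsection{The multiplicity $p^{k(k-1)/2}$}\label{section: multiplicity}

Higher multiplicities for representations induced from Hecke characters were studied by Lapid \cite{Lap99}. We need an example of this kind that is regular algebraic and polarisable, and we obtain it from the classical obstruction to the Hasse norm principle.

Let $n=p^k$. Choose distinct primes $q_1,\dots,q_k\equiv1\pmod{2p}$, unramified in $F$, each of which is a $p$-th power modulo the others. This is possible by taking $q_j$ to split completely in the field generated by the $2pq_1\cdots q_{j-1}$-th roots of unity and the $p$-th roots of $q_1,\dots,q_{j-1}$. Let $L$ be the compositum of $F$ with the subfields of degree $p$ of the fields $\Q(\zeta_{q_j})$. Then $L$ is CM, the group $\Delta=\Gal(L/F)$ is isomorphic to $(\Z/p\Z)^k$, and all its decomposition groups are cyclic.

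Choose a unitary Hecke character $\psi$ of $L$ whose restriction to $\A_{L^+}^\times$ is the $(n-1)$-th power of the quadratic character of $L/L^+$. Then $\psi^c=\psi^{-1}$, and the archimedean components of $\psi$ are $(z/|z|)^{m_w}$ with $m_w\equiv n-1\pmod2$. There is a Hecke character $\chi$ of $L$ with any prescribed archimedean components $(z/|z|)^{j_w}$. After multiplying $\psi$ by a suitable $\chi/\chi^c$, we may thus assume that the integers $|m_w|$ are pairwise distinct.

For any Hecke character $\eta$ of $L$ of finite order, the automorphic induction $\AI_{L/F}(\psi\eta)$ exists and is compatible with induction of parameters at every place (\cite{AC89}, \cite{Hen12}). Since the $|m_w|$ are distinct, it is cuspidal and regular algebraic. The representation $\pi=\AI_{L/F}(\psi)$ satisfies $\pi^c\simeq\pi^\vee$.

By Lemma \ref{lemma: basic}, the group $H^1(\Delta,M_X)\simeq H^2(\Delta,E^\times)$ has order $p^{k(k-1)/2}$. It injects into $H^1(G_F,M_X)$. For each of its elements $\alpha$, choose a preimage $\eta_\alpha$ in \eqref{equation: Tate} and put $\pi_\alpha=\AI_{L/F}(\psi\eta_\alpha)$.

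Let $v$ be a place of $F$. Its decomposition group in $\Delta$ is cyclic and acts freely on $X$, so $\alpha$ restricts trivially to it. By the exactness in the middle of the local analogue of \eqref{equation: Tate}, there is a character $\chi_v$ of $F_v^\times$ such that $\eta_{\alpha,w}=\chi_v\circ N_{L_w/F_v}$ for all $w\mid v$. Hence $\pi_{\alpha,v}\simeq\pi_v\otimes\chi_v$.

Suppose that $\pi_\alpha\simeq\pi_\beta\otimes\mu$. Base change to $L$ gives
$$
\psi\eta_\alpha=(\psi\eta_\beta)^g\cdot(\mu\circ N_{L/F})
$$
for some $g\in\Delta$. As $\pi_\alpha$ and $\pi_\beta$ have the same infinitesimal character, $\mu$ is trivial at infinity and has finite order. Since the $|m_w|$ are distinct, we get $g=1$, and then $\alpha=\beta$ by \eqref{equation: Tate}.

We have found $p^{k(k-1)/2}$ twist classes of representations that are twists of $\pi$ at every place. In view of the upper bound, every cuspidal member $\sigma$ of the packet of $\pi$ has $m(\sigma)=p^{k(k-1)/2}$. This completes the proof of Theorem \ref{thm: primepower}.

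\subsection{The density $1-1/p^2$}

Let $\Delta=\F_p^2\rtimes\F_p^\times$, where $t$ acts by $(a,b)\mapsto(ta,t^{-1}b)$. Let $(a,b,t)\in\Delta$ act on $X=\F_p$ by $x\mapsto tx+a$. For a primitive $p$-th root of unity $\zeta\in E$, the formula
$$
c(a,b,t)=(\zeta^{bx})_{x\in X}
$$
defines a cocycle with values in $M_X$.

The group $\Delta$ is the Galois group of a totally real extension of $F^+$. To see this, take a totally real cyclic extension $K/F^+$ of degree $p-1$ and two finite places $v_1,v_2$ that split completely in it. By the Grunwald--Wang theorem, for $i=1,2$ there is a character of $G_K$ of order $p$ which is trivial at the real places, ramified at exactly one place above $v_i$, and unramified above the other of the two places. The conjugates of these two characters are independent. They cut out a totally real extension of $F^+$ with group $\F_p[\F_p^\times]^2\rtimes\F_p^\times$, which has $\Delta$ as a quotient.

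Taking the compositum with $F$, we obtain a CM extension of $F$ with group $\Delta$. Let $L$ be the field fixed by the stabiliser of $0\in X$. Then $[L:F]=p$, and $LK/FK$ is cyclic of degree $p$. Let $\psi$ be the $\ell$-adic character of an algebraic Hecke character of $L$ with pairwise distinct Hodge--Tate weights; one exists because $L$ is CM. Let $\eta$ be a preimage of the class of $c$ in \eqref{equation: Tate}, and put
$$
\varrho=\Ind_{G_L}^{G_F}\psi\,,\qquad\varrho'=\Ind_{G_L}^{G_F}(\psi\eta)\,.
$$
Their restrictions to $G_{FK}$ are irreducible. By cyclic automorphic induction, these restrictions are attached to regular algebraic cuspidal representations. Automorphy descends along a soluble extension of CM fields when the restriction is irreducible \cite[Prop.~6.5.13]{ACC23}. Hence $\varrho=\varrho_\pi$ and $\varrho'=\varrho_{\pi'}$ for regular algebraic cuspidal representations $\pi$ and $\pi'$ of $\GL_p(\A_F)$.

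We have $X_\varrho=X$. In suitable bases, $\varrho'=\tilde c\varrho$ for a locally constant cocycle $\tilde c\colon G_F\to D_X$ lifting $c$. Let $g\in G_F$ have image $(a,b,t)$ in $\Delta$. There are four cases.
\begin{itemize}
\item If $t\neq1$, then $(a,b,t)$ has order prime to $p$. As $c$ is killed by $p$, it is a coboundary on the subgroup generated by this element. So $\varrho(g)$ and $\varrho'(g)$ are conjugate in $\PGL_p$, and $g$ is good.
\item If $t=1$ and $a\neq0$, then $g$ acts on $X$ as a $p$-cycle. Both characteristic polynomials have the form $T^p-\lambda$, so $g$ is good.
\item If $(a,b,t)=(0,0,1)$, then $\tilde c(g)$ is scalar and $g$ is good.
\item If $t=1$, $a=0$ and $b\neq0$, then $c(g)$ is not constant on $X^g=X$. By Lemma \ref{lemma: fixed}~i), the component of $g$ is bad.
\end{itemize}
The last case accounts for $p-1$ of the $p^2(p-1)$ elements of $\Delta$, so $\delta(\varrho,\varrho')=1/p^2$. Therefore the set of places at which $\pi$ and $\pi'$ are twists has density exactly $1-1/p^2$. In particular they are not twists, which completes the proof of Theorem \ref{thm: density}.

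\end{document}
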